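\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\fot}{\mathfrak{t}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\reg}{\fot^{*}_{\ZZ,\mathrm{reg}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Convergence of quantum spaces with $T$-symmetry]{A short proof of the convergence of quantum spaces on K\"ahler manifolds with $T$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian torus action on a compact K\"ahler manifold, together with a convex function of its moment map, gives a ray of K\"ahler polarizations $\shP_t$ ending at a mixed polarization $\shP_{\mix}$. Leung and Wang proved that the imaginary time pre-quantum flow identifies the quantum spaces $\shH_0$ and $\shH_t$, and that for a regular weight $\lambda$ the weight spaces $\shH_{t,\lambda}$ converge to $\shH_{\mix,\lambda}$.

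We give a short, self-contained proof. The polarization $\shP_t$ is the image of $\shP_0$ under a shear $1+itN$ with $N^2=0$, the flow acts on each weight space by multiplication by a function, and the Leibniz rule shows that the two operations match. Convergence then follows from Fubini's theorem and an elementary estimate.
\end{abstract}

\maketitle

\noindent\textbf{MSC 53D20 53D50}

\section{Introduction}

Let $(L,\nabla,h)$ be a pre-quantum line bundle on a symplectic manifold $(M,\omega)$, so that $F_\nabla=-i\omega$. Geometric quantization attaches to each polarization $\shP\subset TM\otimes\CC$ the space of sections of $L$ that are covariantly constant along $\shP$. One way to compare two such spaces is to join the polarizations by a path and follow the sections along it. Leung and Wang \cite{LW1,LW2,LW3} did this in the following setting.

\begin{enumerate}
\item[$(*)$:] A torus $T=T^n$ acts effectively, by holomorphic isometries, on a compact K\"ahler manifold $(M,\omega,J)$ of complex dimension $m$, with moment map $\mu:M\to\fot^*$. The pre-quantum line bundle $L$ is $T$-invariant. A smooth strictly convex function $\phi:\fot^*\to\RR$ is fixed, and $\varphi=\phi\circ\mu$.
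\end{enumerate}

The imaginary time flow $e^{-itX_\varphi}$ deforms $J$ to complex structures $J_t$, $t\ge0$, whose polarizations $\shP_t$ tend to a mixed polarization $\shP_{\mix}$ \cite{LW1}. Write $\shH_t$ and $\shH_{\mix}$ for the quantum spaces, and $\hat\varphi=-i\nabla_{X_\varphi}+\varphi$ for the pre-quantum operator. We give a new proof of the two results below, which are Theorems 1.2 and 1.5 of \cite{LW3}.

\begin{theorem}[Theorem \ref{thm-iso}]\label{intro-iso}
Under the assumption $(*)$, $e^{t\hat\varphi}$ maps $\shH_0$ isomorphically and $T$-equivariantly onto $\shH_t$ for every $t\ge0$.
\end{theorem}

Let $P=\mu(M)$, and let $\reg$ be the set of integral regular values of $\mu$ in $P$. For $\lambda\in\fot^*$ put
\begin{equation}\label{eq-f}
f_\lambda(x)=\sum_j(x_j-\lambda_j)\frac{\partial\phi}{\partial x_j}(x)-\phi(x),
\qquad C_t=\|e^{-tf_\lambda}\|_{L^1(P)}^{-1}.
\end{equation}
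For $\lambda\in\reg$, the Liouville measure $\vol_M$ induces a measure $\vol^\lambda$ on $M^\lambda=\mu^{-1}(\lambda)$; Remark \ref{rk-norm} discusses normalizations. A smooth section $s$ of $L$ then defines two distributional sections,
\[
\iota(s)(\tau)=\int_M\langle s,\tau\rangle\vol_M,\qquad
\delta_s(\tau)=\int_{M^\lambda}\langle s,\tau\rangle\vol^\lambda,\qquad \tau\in\Gamma(M,L^{-1}).
\]

\begin{theorem}[Theorem \ref{thm-lim}]\label{intro-lim}
Under the assumption $(*)$, let $\lambda\in\reg$ and let $s\in\shH_0$ have weight $\lambda$. Then $\delta_s\in\shH_{\mix,\lambda}$, and $\iota(C_te^{t\hat\varphi}s)$ converges weakly to $\delta_s$ as $t\to\infty$.
\end{theorem}

The proof in \cite{LW3} is local. It takes $J_t$ from \cite{LW1}, where it is built on holomorphic slices, and computes its K\"ahler potentials from a formula of Mour\~ao and Nunes \cite{MN}. It then evaluates $e^{t\hat\varphi}$ in invariant trivializations, by means of Lie series on the total space of $L$, and glues the results. The limit is found with the shifting trick and the coisotropic embedding theorem, and the fact that it is polarized is quoted from \cite{LW2}.

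We use none of these steps. There is an explicit endomorphism $N$ of $TM$ with $\shP_t=(1+itN)\shP_0$, and every smooth section $s$ of weight $\lambda$ satisfies
\begin{equation}\label{eq-intro}
e^{t\hat\varphi}s=e^{-tf_\lambda\circ\mu}s,\qquad
\nabla_{(1+itN)v}\big(e^{t\hat\varphi}s\big)=e^{-tf_\lambda\circ\mu}\,\nabla_vs
\end{equation}
for all tangent vectors $v$. The second identity gives Theorem \ref{intro-iso} at once. The first reduces Theorem \ref{intro-lim} to an approximate identity on $P$. Applied to $s$, this yields the limit; applied to $\nabla_vs$, it shows that the limit is polarized. All ranks $n$ are treated together, and $T$ need not act freely on $M^\lambda$.

The other two theorems of \cite{LW3}, on K\"ahler potentials and on lifting the flow to $L$, are not needed for this argument. We recover them in Section \ref{sec-rest}. The abstract of \cite{LW3} has $\shH_{\mix}$ in place of $\shH_t$ in Theorem \ref{intro-iso}. We follow the statement in the body of that paper, since the version with $\shH_{\mix}$ can fail at singular weights (see the Appendix).

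Several ingredients come from earlier work. The function $f_\lambda$ and the concentration of $e^{-tf_\lambda}$ are due to Baier, Florentino, Mour\~ao and Nunes \cite[Lemma 3.7]{BFMN}, who treated toric manifolds. Moving a polarization by the analytically continued differential of a flow is an idea used by Hall and Kirwin \cite{HK} and, in the toric case, by Kirwin, Mour\~ao and Nunes \cite{KMN}. Formula \eqref{eq-psi} is a coordinate-free form of the local formulas of \cite{LW1}. For $\lambda=0$, the first identity in \eqref{eq-intro} occurs in \cite{LW3} as a consequence of the local theory. Our contribution is to derive it directly and to let the second identity replace that theory. Related limits are studied for cotangent bundles of compact groups in \cite{BHKMN}, and for mixed polarizations on toric manifolds in \cite{MNPW,W,WY}.

\section{Preliminaries}

\subsection{Hamiltonian action and pre-quantum data}
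Our conventions are those of \cite{LW3}: $df=\omega(-,X_f)$, and the metric is $\omega(-,J-)$. Fix a basis $\xi_1,\dots,\xi_n$ of $\fot$. It gives coordinates $x_j$ and a Lebesgue measure $dx$ on $\fot^*$, and we write $\phi_j,\phi_{jk}$ for partial derivatives. The fundamental vector fields satisfy
\[
d\mu_j=\omega(-,\xi_j^\#),\qquad d\mu_j(\xi_k^\#)=0,\qquad X_\varphi=\sum_j\phi_j(\mu)\,\xi_j^\#.
\]
Since $M$ is compact, the action extends to a holomorphic action of $T_\CC$, in which $i\xi$ generates $J\xi^\#$ \cite{GS}.

Invariance of $L$ means that $T$ acts on $(L,\nabla,h)$, with $\xi_j$ acting on sections by Kostant's operator $\nabla_{\xi_j^\#}+i\mu_j$ \cite{Kos}. A smooth section $s$ therefore has \emph{weight} $\lambda$ exactly when
\begin{equation}\label{eq-weight}
\nabla_{\xi_j^\#}s=-i(\mu_j-\lambda_j)s,\qquad j=1,\dots,n.
\end{equation}

Let $\vol_M=\omega^m/m!$. Near any point of a regular level $M^\lambda$ there are coordinates $(x,y)$ with $\mu=x$. If $\vol_M=a(x,y)\,dx\,dy$ in these coordinates, then $\vol^\lambda=a(\lambda,y)\,dy$. This measure does not depend on the choice of $y$.

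\subsection{The mixed polarization and its quantum space}
Let $\shP_0=T^{0,1}_JM$. The mixed polarization is defined pointwise by
\[
\shP_{\mix}=(\shP_0\cap\ker d\mu)\oplus\operatorname{span}_\CC\{\xi_1^\#,\dots,\xi_n^\#\}.
\]
Here and below, tensors are extended $\CC$-linearly. Note that $\shP_{\mix}\subset\ker d\mu$. A complex vector field $v$ acts on distributional sections by
\[
(\nabla_v\delta)(\tau)=-\delta\big(\nabla_v\tau+(\dv v)\tau\big).
\]
This operator is weakly continuous and satisfies $\nabla_v\iota(s)=\iota(\nabla_vs)$. The space $\shH_{\mix}$ consists of those $\delta$ with $\nabla_v\delta=0$ for every smooth vector field $v$ with values in $\shP_{\mix}$. Its elements supported in $M^\lambda$ form the subspace $\shH_{\mix,\lambda}$.

\subsection{The imaginary time flow}\label{sec-flow}
Let $\Phi=\sum_j\phi_j(\mu)\xi_j:M\to\fot$. Along the $T$-orbit of a point $p$, the field $X_\varphi$ equals $\xi^\#$ for the fixed element $\xi=\Phi(p)$. So if $u$ is holomorphic near $p$, the Lie series $\sum_k\frac{z^k}{k!}(X_\varphi^ku)(p)$ is the Taylor series of $z\mapsto u(\exp(z\xi)\cdot p)$. The map of \cite{LW1,LW3}, which acts on holomorphic coordinates by $e^{-itX_\varphi}$, is therefore
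\begin{equation}\label{eq-psi}
\psi_t(p)=\exp(-it\Phi(p))\cdot p .
\end{equation}
It is smooth and $T$-equivariant, and Lemma \ref{lem-shear} shows that it is a diffeomorphism. By definition $J_t=\psi_t^*J$ and $\shP_t=T^{0,1}_{J_t}M$, and
\[
\shH_t=\{s\in\Gamma(M,L)\mid\nabla_vs=0\text{ for all }v\in\shP_t\}.
\]
The subspace of weight $\lambda$ is denoted by $\shH_{t,\lambda}$.

\section{Main results}

We assume $(*)$ and $t\ge0$ throughout.

\subsection{K\"ahler polarizations $\shP_t$}
Define an endomorphism $N$ of $TM$ by
\[
Nv=(d\Phi(v))^\#=\sum_{j,k}\phi_{jk}(\mu)\,d\mu_j(v)\,\xi_k^\#.
\]
Then $d\mu\circ N=0$ and $N^2=0$. The form $\omega(v,Nw)=\sum\phi_{jk}(\mu)\,d\mu_j(w)\,d\mu_k(v)$ is symmetric, and it is positive semidefinite on real vectors.

\begin{lemma}\label{lem-shear}
The map $\psi_t$ is a diffeomorphism, $\shP_t=(1+itN)\shP_0$, and $(M,\omega,J_t)$ is K\"ahler.
\end{lemma}

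\begin{proof}
Fix $p$ and put $g=\exp(-it\Phi(p))$. Differentiating $\psi_t(q)=g\exp(-it(\Phi(q)-\Phi(p)))\cdot q$ at $q=p$ gives
\begin{equation}\label{eq-dpsi}
d\psi_t=dg\circ(1-tJN).
\end{equation}
If a real vector satisfies $v=tJNv$, then $0\le\omega(v,Nv)=-t|Nv|^2$, so $v=0$. Thus $\psi_t$ is a local diffeomorphism of a compact manifold, hence a covering. It has one sheet because it is homotopic to $\psi_0=\mathrm{id}$.

The operator $1+iJ$ takes values in $\shP_0$. Hence for $w\in\shP_0$,
\begin{equation}\label{eq-shear}
(1-tJN)(1+itN)w=w+it(1+iJ)Nw\in\shP_0 .
\end{equation}
As $g$ is holomorphic, this gives $(1+itN)\shP_0\subset\shP_t$. Equality holds because $1+itN$ is invertible.

Finally, $1+itN$ preserves $\omega$, since $\omega(v,Nw)$ is symmetric and $\omega(Nv,Nw)=0$. So $\shP_t$ is Lagrangian. The forms $\omega(-,J_t-)$ are then symmetric and nondegenerate, and they are positive by continuity in $t$.
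\end{proof}

\subsection{Quantum spaces associated to $\shP_t$}
Differentiating \eqref{eq-f} gives
\begin{equation}\label{eq-df}
df_\lambda=\sum_{j,k}\phi_{jk}\,(x_k-\lambda_k)\,dx_j .
\end{equation}

\begin{lemma}\label{lem-key}
Let $s$ be a smooth section of weight $\lambda$, and let $F=f_\lambda\circ\mu$. The series $e^{t\hat\varphi}s=\sum_k\frac{t^k}{k!}\hat\varphi^ks$ converges to $e^{-tF}s$, absolutely and uniformly for bounded $t$. Moreover,
\begin{equation}\label{eq-key}
\nabla_{v+itNv}(e^{-tF}s)=e^{-tF}\,\nabla_vs\qquad\text{for all }v\in TM\otimes\CC.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-weight}, $\hat\varphi s=\big(\varphi-\sum_j\phi_j(\mu)(\mu_j-\lambda_j)\big)s=-Fs$. Since $X_\varphi F=0$, we get $\hat\varphi^ks=(-F)^ks$, which proves the first claim.

By \eqref{eq-weight} and \eqref{eq-df}, $\nabla_{Nv}s=-i\,dF(v)\,s$. Also $dF(Nv)=0$. The Leibniz rule now gives
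\[
\nabla_{v+itNv}(e^{-tF}s)=e^{-tF}\big(-t\,dF(v)\,s+\nabla_vs+t\,dF(v)\,s\big)=e^{-tF}\,\nabla_vs.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-iso}
Under the assumption $(*)$, $e^{t\hat\varphi}$ maps $\shH_0$ isomorphically and $T$-equivariantly onto $\shH_t$ for every $t\ge0$.
\end{theorem}

\begin{proof}
Multiplication by the positive invariant function $e^{-tf_\lambda\circ\mu}$ is an automorphism of the space of smooth sections of weight $\lambda$. By Lemmas \ref{lem-shear} and \ref{lem-key}, it equals $e^{t\hat\varphi}$, and $e^{t\hat\varphi}s\in\shH_t$ if and only if $s\in\shH_0$. So it maps $\shH_{0,\lambda}$ isomorphically onto $\shH_{t,\lambda}$. As spaces of holomorphic sections on a compact manifold, $\shH_0$ and $\shH_t$ are finite-dimensional representations of $T$. They are therefore the direct sums of their weight spaces.
\end{proof}

\subsection{Convergence of quantum spaces}
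Fix $\lambda\in\reg$. The function $k_t=C_te^{-tf_\lambda}$ is a probability density on $P$.

\begin{lemma}\label{lem-conc}
For every continuous function $u$ on $M$,
\[
\lim_{t\to\infty}\int_Mk_t(\mu)\,u\,\vol_M=\int_{M^\lambda}u\,\vol^\lambda .
\]
In particular, $\iota(k_t(\mu)\sigma)\to\delta_\sigma$ weakly for every smooth section $\sigma$ of $L$.
\end{lemma}

\begin{proof}
We begin with the estimate behind \cite[Lemma 3.7]{BFMN}. By strict convexity,
\[
f_\lambda(x)-f_\lambda(\lambda)=\phi(\lambda)-\phi(x)-d\phi_x(\lambda-x)>0\qquad\text{for }x\neq\lambda .
\]
Given a compact set $K\subset P\setminus\{\lambda\}$, choose $\epsilon>0$ with $f_\lambda\ge f_\lambda(\lambda)+2\epsilon$ on $K$. The regular value $\lambda$ is interior to $P$, so $B=\{x\in P\mid f_\lambda(x)<f_\lambda(\lambda)+\epsilon\}$ has measure $|B|>0$. Bounding $C_t^{-1}$ below by the integral over $B$ gives
\begin{equation}\label{eq-tail}
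k_t\le e^{-t\epsilon}/|B|\quad\text{on }K .
\end{equation}
Hence $\int_Pk_tI\,dx\to I(\lambda)$ for every continuous function $I$ on $P$.

By a partition of unity, we may assume that the support of $u$ either misses $M^\lambda$ or lies in a chart $(x,y)$ with $\mu=x$. In the first case the limit is $0$, by \eqref{eq-tail} with $K=\mu(\operatorname{supp}u)$. In the second case, Fubini's theorem turns the integral into $\int_Pk_tI\,dx$, where $I(x)=\int u(x,y)a(x,y)\,dy$. This function is continuous and $I(\lambda)=\int_{M^\lambda}u\,\vol^\lambda$. For the last statement take $u=\langle\sigma,\tau\rangle$.
\end{proof}

\begin{theorem}\label{thm-lim}
Under the assumption $(*)$, let $\lambda\in\reg$ and $s\in\shH_{0,\lambda}$. Then $\delta_s\in\shH_{\mix,\lambda}$, and $\iota(C_te^{t\hat\varphi}s)$ converges weakly to $\delta_s$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Lemma \ref{lem-key} gives $C_te^{t\hat\varphi}s=k_t(\mu)s$, so the convergence follows from Lemma \ref{lem-conc}. By its definition, $\delta_s$ is supported in $M^\lambda$.

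Let $v$ be a smooth vector field with values in $\shP_{\mix}$. At each point $v=w+\sum c_j\xi_j^\#$ with $w\in\shP_0$ and $c_j\in\CC$. Since $\nabla_ws=0$, \eqref{eq-weight} shows that the smooth section $\nabla_vs$ vanishes on $M^\lambda$. Using $d\mu(v)=0$ and Lemma \ref{lem-conc} again, we obtain
\[
\nabla_v\delta_s=\lim_{t\to\infty}\nabla_v\,\iota(k_t(\mu)s)=\lim_{t\to\infty}\iota(k_t(\mu)\nabla_vs)=\delta_{\nabla_vs}=0.\qedhere
\]
\end{proof}

\begin{remark}\label{rk-norm}
In \cite{LW3}, $\vol^\lambda$ is defined as a constant multiple of $\omega^{m-n}\wedge\alpha_1\wedge\dots\wedge\alpha_n$, where $\alpha$ is a connection form on $M^\lambda$. Our measure has the same form, because contracting $\vol_M$ with $\xi_1^\#,\dots,\xi_n^\#$ gives $\pm\, d\mu_1\wedge\dots\wedge d\mu_n\wedge\omega^{m-n}/(m-n)!$. Replacing $dx$ by $c\,dx$ divides both $C_t$ and $\vol^\lambda$ by $c$. So Theorem \ref{thm-lim} holds for every choice of the constant, with the Lebesgue measure in $C_t$ scaled to match. If the $L^1$ norm is taken over $(M,\vol_M)$ instead, Lemma \ref{lem-conc} with $u=1$ shows that the limit is $\delta_s$ with $\vol^\lambda$ scaled to have total mass one.
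\end{remark}

\subsection{K\"ahler potentials and the lifting of $\psi_t$ to $L$}\label{sec-rest}
The main results are now proved. Theorems 1.1 and 1.3 of \cite{LW3} follow from the same formulas.

\begin{theorem}
Let $\rho_0$ be a local $T$-invariant function with $\omega=i\partial_0\bar\partial_0\rho_0$, and let $\beta=\operatorname{Re}(i\bar\partial_0\rho_0)$. Then $\rho_t=\rho_0-2t\varphi+2t\beta(X_\varphi)$ is a $T$-invariant K\"ahler potential of $\omega$ for $J_t$.
\end{theorem}

\begin{proof}
The form $\beta$ is invariant and $d\beta=\omega$. Cartan's formula gives $\beta(\xi_j^\#)=\mu_j-c_j$ with $c$ locally constant. Hence $\rho_t=\rho_0+2tF$ with $F=f_c\circ\mu$, which is invariant, and $\beta\circ N=dF$ by \eqref{eq-df}. For $w\in\shP_0$,
\[
\beta(w+itNw)=\tfrac i2\,d\rho_0(w)+it\,dF(w)=\tfrac i2\,d\rho_t(w+itNw).
\]
So $\beta=\operatorname{Re}(i\bar\partial_t\rho_t)$, and $\omega=d\beta=i\partial_t\bar\partial_t\rho_t$.
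\end{proof}

Let $L_t$ be $L$ with the holomorphic structure given by $\nabla$ and $J_t$. Let $R$ generate the circle action $q\mapsto e^{-i\theta}q$ on $L$, and put $\tilde X_\varphi=X_\varphi^H+\varphi R$, where $H$ denotes horizontal lift.

\begin{theorem}
The flow $e^{-it\tilde X_\varphi}$ defines a holomorphic bundle isomorphism $\tilde\psi_t:L_t\to L_0$ covering $\psi_t$. For all $s\in\shH_0$ we have $\tilde\psi_t\circ(e^{t\hat\varphi}s)=s\circ\psi_t$.
\end{theorem}

\begin{proof}
The group $T_\CC\times\CC^\times$ acts holomorphically on $L_0$, and $\xi_j$ generates $(\xi_j^\#)^H+\mu_jR$. So on the fibre $L_p$, the field $\tilde X_\varphi$ is generated by $\tilde\Phi=(\Phi(p),-f_0(\mu(p)))\in\fot\oplus\RR$. As in Section \ref{sec-flow}, its imaginary time flow is
\[
\tilde\psi_t(q)=\exp(-it\tilde\Phi)\cdot q=e^{tf_0(\mu(p))}\exp(-it\Phi(p))\cdot q,\qquad q\in L_p .
\]
This is a bundle isomorphism covering $\psi_t$.

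Formulas \eqref{eq-dpsi} and \eqref{eq-shear} hold on $L_0$ with $\tilde N=(d\tilde\Phi)^\#$ in place of $N$. So $d\tilde\psi_t$ maps $(1+it\tilde N)T^{0,1}L_0$ into $T^{0,1}L_0$. If $\tilde v\in TL$ projects to $v\in TM$, then $\tilde N\tilde v=(Nv)^H$, because the multiples of $R$ cancel by \eqref{eq-df}. Now $T^{0,1}L_t$ is the sum of $\shP_t^H$ and the vertical $(0,1)$-vectors. It therefore equals $(1+it\tilde N)T^{0,1}L_0$, and $\tilde\psi_t$ is holomorphic.

For $s\in\shH_{0,\lambda}$, the relation $s(\exp\zeta\cdot p)=e^{i\lambda(\zeta)}\exp\zeta\cdot s(p)$ holds for $\zeta\in\fot$, and by holomorphy for $\zeta\in\fot_\CC$. Take $\zeta=-it\Phi(p)$. Since $\lambda(\Phi)=(f_0-f_\lambda)\circ\mu$, this gives $s\circ\psi_t=\tilde\psi_t\circ(e^{-tf_\lambda\circ\mu}s)$. Lemma \ref{lem-key} and linearity finish the proof.
\end{proof}

\section{Appendix}

\subsection{Singular weights}
We show that $\shH_0$ and $\shH_{\mix}$ need not be isomorphic. Take $M=\mathbb{CP}^2$ and $L=\mathcal O(1)$, with action-angle coordinates $r_j=|z_j|^2/|z|^2$ and $\theta_j=\arg(z_j/z_0)$ for $j=1,2$. Let the circle act with moment map $\mu=r_1-r_2$. Its three fixed points are nondegenerate critical points of $\mu$.

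Let $p$ be one of them, and let $v$ be a smooth vector field with values in $\shP_{\mix}$. Expand $d\mu(v)=0$ at $p$. The first order terms give $v(p)=0$. The second order terms show that the linear part of $v$ is skew for the Hessian of $\mu$, so it is traceless and $(\dv v)(p)=0$. Thus the Dirac sections at the three fixed points lie in $\shH_{\mix}$.

The section $s=z_0$ has weight $0$, which is interior to $P=[-1,1]$. Here $\vol_M=dr_1\,dr_2\,d\theta_1\,d\theta_2$, and the integral of a continuous function over the slice $r_1-r_2=x$ against $dr_2\,d\theta_1\,d\theta_2$ is continuous in $x$. So the conclusion of Lemma \ref{lem-conc} holds at $\lambda=0$, and the proof of Theorem \ref{thm-lim} gives $\delta_s\in\shH_{\mix}$. This is a nonzero measure without atoms. Hence
\[
\dim\shH_{\mix}\ge4>3=\dim\shH_0 .
\]
With the present definition of $\shH_{\mix}$, the toric dimension count quoted in \cite{WY} likewise needs a restriction at singular weights.

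\end{document}
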